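\documentclass[leqno,12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{THEOREM}[section]
\newtheorem{proposition}[theorem]{PROPOSITION}
\newtheorem*{theoremA}{THEOREM A}

\newcommand{\reald}{{\mathbb R^d}}
\newcommand{\nat}{\mathbb N}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\on}{\quad\text{ on }}
\newcommand{\und}{\quad\text{ and }\quad}
\DeclareMathOperator{\dist}{dist}

\title{Unavoidable bubbles from an explicit\\ subharmonic function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A union of closed balls in a domain $U$ of $\reald$, $d\ge 2$, is unavoidable if
Brownian motion almost surely meets it before leaving $U$. Hansen and Netuka
proved that every domain contains an unavoidable, locally finite union of disjoint
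balls whose capacities have an arbitrarily small sum, once they are weighted by a
given function of the radius that tends to zero at the origin.

We give a short proof of this theorem. It consists in applying the maximum principle
to the sum of a smooth cut-off function and an explicit function of the distance to
the centers. No estimates for Green functions or for sums of potentials are needed,
and no iteration. The same argument yields the version for the unit ball with
centers on prescribed spheres.
\end{abstract}

\section{Introduction and main results}

Let $U\ne\emptyset$ be a connected open set in $\reald$, $d\ge 2$. We write $B(x,r)$
for the open ball with center $x$ and radius $r$, and $\mu_y^W$ for the harmonic
measure of an open set $W$ at $y\in W$. A relatively closed set $A\subset U$ is
\emph{unavoidable} if $\mu_y^{U\setminus A}(A)=1$ for all $y\in U\setminus A$. This means
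that, from any starting point in $U$, Brownian motion almost surely hits $A$
before it leaves $U$.

Following \cite{HN}, we call $U\setminus A$ a \emph{champagne subdomain} of $U$ if $A$
is a union of pairwise disjoint balls $\ov B(x,r_x)$, $x\in X_A$, the \emph{bubbles},
where $X_A$ is an infinite, locally finite subset of $U$,
\[
 \sup\nolimits_{x\in X_A} r_x/\dist(x,\partial U)<1,
\]
and, for unbounded $U$, $r_x\to 0$ as $x\to\infty$. The size of a bubble is measured by
the capacity function $\vp$, given for $0<t<1$ by
\[
 \vp(t):=1/N(t),\qquad
 N(t):=\begin{cases}\log\frac1t,&\text{ if } d=2,\\ t^{2-d},&\text{ if } d\ge 3.\end{cases}
\]

How small can unavoidable bubbles be? Akeroyd \cite{akeroyd} showed that, in the unit
disc, the sum of their radii can be arbitrarily small; see also Ortega-Cerd\`a and Seip
\cite{OS} and, for further history, the introduction of \cite{HN}. Gardiner and Ghergu
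\cite{GG} ($d\ge 3$) and Pres \cite{pres} ($d=2$) used minimal thinness and
quasi-additivity of capacity to obtain the following.

\begin{theoremA}
For all $\ve,\delta>0$, the unit ball has a champagne subdomain $B(0,1)\setminus A$
with $A$ unavoidable and $\sum_{x\in X_A}\vp(r_x)^{1+\ve}<\delta$.
\end{theoremA}

The optimal result is due to Hansen and Netuka \cite[Theorems 1.1 and 1.2]{HN}.
Our purpose is to give a simpler proof of it.

\begin{theorem}\label{main}
Let $U\ne\emptyset$ be a connected open set in $\reald$, $d\ge 2$, let $\delta>0$, and
suppose that $h\colon(0,1)\to(0,\infty)$ satisfies $\liminf_{t\to0}h(t)=0$. Then $U$ has a
champagne subdomain $U\setminus A$ with $A$ unavoidable and
\begin{equation}\label{small}
 \sum\nolimits_{x\in X_A}\vp(r_x)h(r_x)<\delta.
\end{equation}
\end{theorem}

The arXiv version of \cite{HN} assumes $\lim_{t\to0}h(t)=0$. The weaker hypothesis
used here is also due to Hansen and Netuka (see \cite[Theorem 1.1]{HN2}).
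We recover as well their more precise statement for the ball \cite[Theorem 1.3]{HN}.

\begin{theorem}\label{ball}
Let $U=B(0,1)$ and $1/2<R_1<R_2<\dots$ with $R_k\to1$. Then the set $A$ in
Theorem \ref{main} can be chosen of the form
\[
 A=\bigcup\nolimits_{k\in\nat}\bigcup\nolimits_{x\in X_k}\ov B(x,r_k),
\]
where $X_k$ is a finite subset of $\partial B(0,R_k)$ and $0<r_k<(1-R_k)/6$.
\end{theorem}

The proof in \cite{HN} places bubbles on a sphere and compares the sum of their Green
potentials with the potential of surface measure, using two-sided estimates for
the Green function of a ball. This gives a hitting probability of at least some
$\kappa>0$. An iteration settles the unit ball, and a second construction, with
rescaled copies of the first, handles general domains. In \cite[Section 5]{HN2} the same
authors simplify the construction for the case $\lim_{t\to0}h(t)=0$ and extend it to
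balayage spaces, a generality we do not attempt. That proof again works with Green
potentials to reach a lower bound $\kappa$, and then applies a zero--one criterion
for unavoidability.

From \cite{HN} we keep the general plan: to exhaust $U$, to put into each layer
finitely many evenly spaced bubbles of a common radius $r$, and to bound the sum of their
capacities independently of $r$. The hitting estimate, which is the difficult part,
is obtained differently. A cut-off function $f$ for a layer satisfies $\Delta f\ge-M$ for some $M$.
We spread centers with spacing $\beta$ over the support of $\Delta f$ and add to $f$ a multiple of
\begin{equation}\label{idea}
 t^2+2\beta^dN(t),
\end{equation}
where $t$ is the distance to the nearest center, truncated at $\beta$. The first term
compensates for $\Delta f$. The second term is harmonic and makes (\ref{idea})
decreasing in $t$, so that the pieces belonging to different centers fit together as a
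maximum. The result is subharmonic off the centers, and the interaction between bubbles never
has to be estimated (Section~\ref{estimate}). A volume count then gives layers which are hit with
probability as close to $1$ as we wish (Section~\ref{choice}), and Theorem~\ref{main}
follows at once (Section~\ref{general}). Section~\ref{spheres} is needed only for
Theorem~\ref{ball}.

The ingredients have precedents in the theory of perforated domains. The scaling
$\beta^d\approx\vp(r)$ is the critical one in the work of Rauch and Taylor \cite{RT} and
of Cioranescu and Murat \cite{CM}, and the idea of correcting a smooth function by
radial functions around the holes is that of \cite{CM}. Correctors with constant
Laplacian, and their comparison with a quadratic plus a fundamental solution, are used
by Caffarelli and Mellet \cite{CaM}. For holes along a sphere see \cite{GNP}, and for
related bounds on harmonic measure by comparison functions see \cite{CO,glucksam}.
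No result from these papers is used below.

\section{A general estimate for hitting probabilities}\label{estimate}

For an open set $V$ and a relatively closed set $E\subset V$, let $H_{V\setminus E}1_E(y)$
be the probability that Brownian motion starting at $y\in V$ hits $E$ before leaving~$V$.
It equals $\mu_y^{V\setminus E}(E)$ for $y\in V\setminus E$, and $1$ for $y\in E$.
If $V\subset U$ and $E\subset A$, then a path which hits $E$ before leaving $V$
hits $A$ before leaving $U$, so that
\begin{equation}\label{monotone}
 H_{U\setminus A}1_A\ge H_{V\setminus E}1_E \on V.
\end{equation}
Apart from this we only need the maximum principle in the following form (see
\cite[Chapters 3 and 6]{AG}). If $W$ is a bounded open set and $u$ is continuous on $\ov W$
and subharmonic on $W$, then $u(y)\le\int u\,d\mu_y^W$ for every $y\in W$.

\begin{proposition}\label{key}
Let $V$ be a bounded open set, let $X\ne\emptyset$ be finite, and let $0<r\le\beta\le1/3$ be such
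that $E:=\bigcup_{x\in X}\ov B(x,r)\subset V$. Let $K$ be a compact set covered by the
balls $B(x,\beta)$, $x\in X$. Suppose that $M>0$ and $f\in C^2(\reald)$ satisfy
\[
 f\le1,\qquad f\le 0\ \text{ on }\partial V,\qquad \Delta f\ge-M1_K.
\]
Then
\begin{equation}\label{hit}
 H_{V\setminus E}1_E\ge f-M\beta^dN(r)\on V.
\end{equation}
\end{proposition}

\begin{proof}
Let
\[
 g(t):=\frac M4\bigl(t^2+2\beta^dN(t)\bigr),\qquad 0<t\le\beta.
\]
This function is positive. It is decreasing, because $\beta^dN'(t)\le-\beta^dt^{1-d}\le -t$.
Since $N(|\cdot-x|)$ is harmonic off $x$,
\begin{equation}\label{laplace}
 \Delta\bigl(g(|\cdot-x|)\bigr)=dM/2\ge M\on B(x,\beta)\setminus\{x\}.
\end{equation}
We claim that the continuous function
\[
 u(y):=f(y)+g\bigl(\min\{\dist(y,X),\beta\}\bigr),\qquad y\in\reald\setminus X,
\]
is subharmonic. Fix $z\in\reald\setminus X$. If $\dist(z,X)<\beta$, we take a point $x\in X$
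nearest to $z$ and put $v:=f+g(|\cdot-x|)$. Otherwise $z\notin K$, and we put
$v:=f+g(\beta)$. In both cases $\Delta v\ge0$ near $z$, by (\ref{laplace}) and the
assumption on $\Delta f$. Moreover, $v(z)=u(z)$ and, $g$ being decreasing, $v\le u$ near~$z$.
So $u$ inherits from $v$ the sub-mean value inequality on small spheres centered at $z$.
This proves the claim.

Let $W:=V\setminus E$. On $\ov W$ we have $\dist(\cdot,X)\ge r$, and hence
$f\le u\le f+g(r)$. In particular, $u-g(r)\le f\le1_E$ on $\partial W\subset E\cup\partial V$.
The maximum principle yields
\[
 H_W1_E\ge u-g(r)\ge f-g(r)\on W.
\]
Finally, $r\le1/3$ implies $r^2\le r^dN(r)\le\beta^dN(r)$, whence $g(r)\le M\beta^dN(r)$.
So (\ref{hit}) holds on $W$. On $E$ it is trivial, since $f\le1$.
\end{proof}

\section{Choice of bubbles in one layer}\label{choice}

\begin{proposition}\label{layer}
Let $V'$ and $V$ be non-empty bounded open sets with $\ov{V'}\subset V$, and let $\ve>0$.
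Then there is a constant $C>0$ such that, for \emph{every} sufficiently small $r>0$, some
finite set $X\ne\emptyset$ has the following properties:
\begin{itemize}
\item[\rm(i)] $\#X\cdot\vp(r)\le C$,
\item[\rm(ii)] the balls $B(x,2r)$, $x\in X$, are pairwise disjoint subsets of
 $S:=V\setminus\ov{V'}$,
\item[\rm(iii)] the set $E:=\bigcup_{x\in X}\ov B(x,r)$ satisfies
 $H_{V\setminus E}1_E\ge1-\ve$ on $V'$.
\end{itemize}
\end{proposition}

\begin{proof}
We fix a smooth function $0\le f\le1$ which has compact support in $V$ and equals $1$ on a
neighborhood of $\ov{V'}$. The support $K$ of $\Delta f$ is a compact subset of~$S$.
As $f$ is not harmonic, $K\ne\emptyset$ and $M:=\max|\Delta f|>0$.
Given $r\in(0,1)$, we define $\beta>0$ by
\begin{equation}\label{beta}
 M\beta^dN(r)=\ve.
\end{equation}
If $r\to0$, then $\beta\to0$ and $(r/\beta)^d=(M/\ve)\,r^dN(r)\to0$. So, for all
sufficiently small~$r$,
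\[
 4r\le\beta\le\min\{1/3,\ \dist(K,\reald\setminus S)\}.
\]

Let $X$ be a maximal subset of $K$ whose points have mutual distances at least~$\beta$.
The balls $B(x,\beta/2)$, $x\in X$, are pairwise disjoint and contained in $S$. This
gives (ii), and also $\#X\le c\beta^{-d}$, where $c$ is the volume of $V$ divided by
the volume of $B(0,1/2)$. Hence, by (\ref{beta}), (i) holds with $C:=cM/\ve$.
By maximality of $X$, the balls $B(x,\beta)$, $x\in X$, cover $K$. So (iii) follows from
Proposition~\ref{key} and (\ref{beta}).
\end{proof}

\section{Proof for general domains}\label{general}

To prove Theorem \ref{main}, we take non-empty bounded open sets $V_n$ with
$\ov V_n\subset V_{n+1}$ and $\bigcup_{n\in\nat}V_n=U$. For each $n\in\nat$, we apply
Proposition~\ref{layer} with $V':=V_n$, $V:=V_{n+1}$, and $\ve:=1/n$, and call the constant
$C_n$. Since $\liminf_{t\to0}h(t)=0$, there is a radius $r_n<1/n$ which is small enough for
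that proposition and satisfies $C_nh(r_n)<2^{-n}\delta$. Let $X_n$ and $E_n$ be the
corresponding sets, and let
\[
 A:=\bigcup\nolimits_{n\in\nat}E_n.
\]

The layers $V_{n+1}\setminus\ov V_n$ are pairwise disjoint, and a compact subset of $U$
meets only finitely many of them. So, by (ii), the bubbles are pairwise disjoint, their centers
form an infinite, locally finite set in $U$, and $r_x\le\dist(x,\partial U)/2$ for each center $x$.
Since $r_n\to0$ and each $X_n$ is finite, $U\setminus A$ is a champagne subdomain. By (i),
\[
 \sum\nolimits_{x\in X_A}\vp(r_x)h(r_x)\le\sum\nolimits_{n\in\nat}C_nh(r_n)<\delta.
\]
Finally, every $y\in U$ belongs to $V_n$ for all large $n$, and then, by (\ref{monotone}) and (iii),
\[
 H_{U\setminus A}1_A(y)\ge H_{V_{n+1}\setminus E_n}1_{E_n}(y)\ge1-1/n.
\]
Letting $n\to\infty$ we see that $A$ is unavoidable. \qed

\section{Prescribed spheres in the unit ball}\label{spheres}

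To prove Theorem \ref{ball}, we use Proposition~\ref{key} with $V=U=B(0,1)$ and a function
$f$ whose Laplacian is concentrated near a given sphere. Let $\chi\in C^1(\mathbb R)$ be such that
$\chi=0$ on $(-\infty,0]$, $\chi=1$ on $[1,\infty)$, and $0\le\chi'\le2$. We put $R_0:=1/2$,
fix $k\in\nat$, and let
\[
 R:=R_k,\qquad \rho:=\tfrac12\min\{R_k-R_{k-1},\,R_{k+1}-R_k\}<1/8.
\]
Given $r\in(0,1)$, we define $b>0$ by
\begin{equation}\label{b}
 4^d\rho^{-1}b^{d-1}N(r)=1/k.
\end{equation}
If $r\to0$, then $b\to0$ and, since $r^{d-1}N(r)\to0$, also $r/b\to0$. So we may fix $r=r_k$
such that
\begin{equation}\label{rk}
 3r<b<\rho\und d\,8^dk\rho^{-1}h(r)<2^{-k}\delta.
\end{equation}

Let $X_k$ be a maximal subset of $\partial B(0,R)$ whose points have mutual distances at
least $b$, and let $E_k:=\bigcup_{x\in X_k}\ov B(x,r)$. The balls $B(x,b/2)$, $x\in X_k$,
are disjoint and lie in a spherical shell of width $b$ inside $U$. Comparing volumes we get
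$\#X_k\,(b/2)^d\le db$. Hence, by (\ref{b}) and (\ref{rk}),
\begin{equation}\label{sumk}
 \#X_k\cdot\vp(r)h(r)\le d\,8^dk\rho^{-1}h(r)<2^{-k}\delta.
\end{equation}
The balls $B(x,2b)$, $x\in X_k$, cover $K:=\{y\colon R\le|y|\le R+b\}$. The function
\[
 f(y):=1-\frac1\rho\int_0^{|y|}\chi\Bigl(\frac{t-R}b\Bigr)\,t^{1-d}\,dt,\qquad y\in\reald,
\]
is of class $C^2$, is at most $1$, and equals $1$ on $B(0,R)$. On $\partial U$ the integral is at
least $1-R-b>\rho$, so that $f\le0$ there. Outside $K$ we have $\Delta f=0$. For
$y\in K$, since $|y|>1/2$,
\[
 \Delta f(y)=-\frac{|y|^{1-d}}{\rho b}\,\chi'\Bigl(\frac{|y|-R}b\Bigr)\ge-\frac{2^d}{\rho b}.
\]
Proposition~\ref{key}, with $\beta:=2b$ and $M:=2^d/(\rho b)$, and (\ref{b}) now give
\begin{equation}\label{hitk}
 H_{U\setminus E_k}1_{E_k}\ge1-1/k\on B(0,R_k).
\end{equation}

Let $A:=\bigcup_{k\in\nat}E_k$. By (\ref{rk}), both $r_k$ and $r_{k+1}$ are smaller than
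$(R_{k+1}-R_k)/6$, all bubbles are pairwise disjoint, and $r_k<(1-R_k)/6$. Thus
$U\setminus A$ is a champagne subdomain. Summing (\ref{sumk}) we obtain (\ref{small}), and $A$ is
unavoidable by (\ref{monotone}) and (\ref{hitk}). \qed

\end{document}
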